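# Ground states and stability border of nonlinearity managed vector solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector solitons of the Gross–Pitaevskii system averaged over strong and rapid modulations of the inter-species interaction are studied without trial functions. In one dimension, with repulsive intra-species interactions, a sharp energy inequality identifies the symmetric soliton as the unique ground state. Its stability diagram is found for all signs of the couplings, and it contains a splitting instability caused by the management. For unequal couplings and norms, necessary and sufficient conditions for the existence of stable ground states are proved, in one dimension with repulsive intra-species interactions and in two dimensions below the single-component collapse thresholds. In two dimensions, adding atoms to a self-repulsive component never destroys the ground state, contrary to the Gaussian prediction.

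## 1. Introduction

Periodic modulation of a scattering length is a standard way to control localized states of a Bose–Einstein condensate [1]. Its predicted effects include the stabilization of two-dimensional solitons [2] and the formation of compactons [3]. For strong and rapid modulation, averaging produces a nonlinear dispersion [4], which prevents collapse in the scalar averaged equation [5].

Abdullaev, Yuldashev and Ögren [6] derived the averaged system for two components with a modulated inter-species interaction. They obtained the symmetric solitons by quadrature, and studied general solitons and their stability with a Gaussian ansatz and simulations. Recently they treated two dimensions in the same way [7]. There they also argued that the energy is bounded below, and noted that each component must stay below its own collapse threshold. Neither work proves the existence of asymmetric solitons, or stability against general perturbations.

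Mathematically, the problem is a quasilinear Schrödinger system with two conserved norms. Stability theorems are known for unmanaged systems [8,9] and for scalar quasilinear equations [10]. The usual rearrangement arguments [9] do not apply here, because the management penalizes the gradient of one density where the other density is large.

This paper gives rigorous answers for the averaged system. We first prove that the symmetric soliton is a global ground state, then determine its stability border, and finally treat arbitrary couplings and norms. The proofs use Bogomolny's completion of squares [11], the energy method for stability [12], and concentration–compactness [13].

## 2. Model

For the inter-species coefficient $\gamma_0+\gamma_1\cos\omega t$, the averaged system in dimension $d=1,2$ is [6,7]

$$
iu_t+\tfrac12\Delta u+\sigma^2\Big[\nabla\!\cdot(|v|^2\nabla|u|^2)-\tfrac12\big|\nabla|v|^2\big|^2\Big]u-(g_{11}|u|^2+\gamma_0|v|^2)u=0, \tag{1}
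$$

together with the equation obtained by exchanging $u\leftrightarrow v$ and $g_{11}\leftrightarrow g_{22}$. Here $\sigma^2=\gamma_1^2/(2\omega^2)>0$. We write $U=(u,v)$.

The conserved quantities are the norms $\|u\|_2^2$, $\|v\|_2^2$ and the energy $H=\int e(U)=T+T_\sigma+P$, where

$$
T=\tfrac12\int|\nabla U|^2,\qquad T_\sigma=\frac{\sigma^2}{2}\int\Big(|u|^2\big|\nabla|v|^2\big|^2+|v|^2\big|\nabla|u|^2\big|^2\Big),
$$

$$
P=\int V,\qquad V=\tfrac12g_{11}|u|^4+\tfrac12g_{22}|v|^4+\gamma_0|u|^2|v|^2 .
$$

In terms of $a=|u|$ and $b=|v|$,

$$
e(U)\ge e(a,b)=\tfrac12W(ab)\big(|\nabla a|^2+|\nabla b|^2\big)+V,\qquad W(p)=1+4\sigma^2p^2. \tag{2}
$$

A *soliton* is a nonzero smooth solution $(e^{i\lambda_1t}u(x),e^{i\lambda_2t}v(x))$ with finite norms and energy. For nonnegative profiles, Eq. (1) becomes

$$
\nabla\!\cdot(W\nabla a)=F_1a,\qquad F_1=2\lambda_1+2g_{11}a^2+2\gamma_0b^2+4\sigma^2b^2\big(|\nabla a|^2+|\nabla b|^2\big), \tag{3}
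$$

and likewise for $b$. Put $E_\lambda=\lambda_1\|u\|_2^2+\lambda_2\|v\|_2^2$. Pairing the stationary equations with $U$, and using the Pohozaev identity, gives

$$
2T+6T_\sigma+4P+2E_\lambda=0,\qquad (d-2)(T+T_\sigma)+d(P+E_\lambda)=0.
$$

Every soliton therefore satisfies

$$
2T+(2d+2)T_\sigma+dP=0,\qquad\text{and, for } d=1,\quad E_\lambda=3T+5T_\sigma>0. \tag{4}
$$

As usual for quasilinear equations [10], the stability statements below hold for as long as the solution exists and conserves the norms and the energy. In one dimension such solutions are supplied by a standard energy argument.

**Lemma 1.** *For $d=1$ and data in $H^3$, Eq. (1) has a unique local solution in $L^\infty_tH^2\cap W^{1,\infty}_tH^1$. It conserves the norms and the energy.*

*Proof.* The functional $H$ is a polynomial on $H^1$, and Eq. (1) reads $U_t=JH'(U)$ with $J=-i/2$. On bounded sets of $H^1$ we have $H''(U)[z,z]\ge\frac12\|z_x\|_2^2-C\|z\|_2^2$.

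Let $\Pi$ be a Fourier cutoff. The flow $U_t=J\Pi H'(U)$ conserves the norms and $H$, so it is bounded in $H^1$. For $z=U_t$, the quantity $E=H''(U)[z,z]+(C+1)\|z\|_2^2$ is equivalent to $\|z\|_{H^1}^2$. Since $z_t=J\Pi H''(U)z$ and $J$ is skew,

$$
\dot E=H'''(U)[z,z,z]-2(C+1)H''(U)[z,Jz]\le C'(E^{3/2}+E).
$$

This bounds $U_t$ in $H^1$ on a time interval independent of $\Pi$. The identity $H''(U)[U_x,U_x]=-\langle H'(U),U_{xx}\rangle$ then bounds $U$ in $H^2$. Local compactness gives a solution, regular enough to differentiate the conserved quantities. Uniqueness follows from the same estimate for the difference of two solutions, with $H''$ averaged along the segment joining them. ∎

## 3. Symmetric solitons

In this section and the next, $d=1$, $g_{11}=g_{22}=g$ and $c=-(g+\gamma_0)>0$. The symmetric soliton is $u=v=\phi(x)e^{i\lambda t}$. Its density $\rho=\phi^2$ is even, has maximum $A=2\lambda/c$, and obeys the quadrature found in [6]:

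$$
K\rho'^2=c\rho(A-\rho),\qquad K=\frac{W(\rho)}{4\rho}. \tag{5}
$$

The norm of each component is

$$
\mathcal N(A)=\sqrt{\frac Ac}\int_0^1\sqrt{\frac{1+s^2r^2}{1-r}}\,dr,\qquad s=2\sigma A. \tag{6}
$$

It increases from $0$ to $\infty$ with positive derivative, so there is one such soliton for each norm. Define

$$
S(B)=2\int_0^B\sqrt{cW(p)(B-p)}\,dp,\qquad\text{so that}\quad S'(B)=c\,\mathcal N(B).
$$

**Theorem 1.** *Let $g\ge0$ and $\mathcal N(A)=N$. Every field in $H^1$ with $\|u\|_2^2+\|v\|_2^2\le2N$ satisfies*

$$
H(u,v)\ge S(A)-cAN. \tag{7}
$$

*Equality holds only for the symmetric soliton, up to a translation and two constant phases.*

*Proof.* Put $p=ab$, $n=a^2+b^2$ and $B=\max p$. Then $p'^2\le n(a'^2+b'^2)$, and

$$
V=-\tfrac c2\,pn+\tfrac12(a-b)^2\big[gn+(g-\gamma_0)p\big]\ge-\tfrac c2\,pn .
$$

Where $n>0$, Eq. (2) therefore gives

$$
e(U)+\frac{cB}2n\ \ge\ \frac{W(p)p'^2}{2n}+\frac c2(B-p)n\ \ge\ \sqrt{cW(p)(B-p)}\,|p'|. \tag{8}
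$$

Since $p$ rises from $0$ to $B$ and returns to $0$, integration yields $H\ge S(B)-cBN$. The right side is strictly convex in $B$, with its minimum at $B=A$. This proves (7). For the soliton every step is an equality.

Conversely, equality forces $B=A$, monotonicity of $p$ on each side of its maximum, and $a=b$ where $p>0$. Equality in (8) then says that $p$ solves Eq. (5). A plateau at $p=A$ would exceed the allowed norm, so $a=b=\phi(x-x_0)$. Equality in (2) makes the phases constant. ∎

## 4. Stability border

We now allow either sign of $g$. Stability turns out to depend on a single function of $s=2\sigma A$:

$$
\Lambda(s)=\min_{\zeta(0)=\zeta(1)=0}\ \frac{\int_0^1w\sqrt{1-r}\;\zeta_r^2\,dr}{\int_0^1 w\,\zeta^2\,\big(r\sqrt{1-r}\big)^{-1}dr},\qquad w=\sqrt{1+s^2r^2}. \tag{9}
$$

**Theorem 2.** *The function $\Lambda$ decreases continuously and strictly from $\Lambda(0)=3/2$ to $\Lambda(\infty)=1/2$. Put*

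$$
\kappa=\frac{\gamma_0-3g}{2c}=\frac32+\frac{2\gamma_0}{c}.
$$

*The symmetric soliton is orbitally stable in $H^1$ if $\kappa<\Lambda(s)$. If $\kappa>\Lambda(s)$, it has an exponentially growing linear mode that separates the two components. Consequently:*

| Couplings | Symmetric soliton |
|---|---|
| $\gamma_0\le g$ | stable for all $N$ and $\sigma$ |
| $g<\gamma_0<0$ | stable for $N<N_c$, unstable for $N>N_c$ |
| $\gamma_0\ge0$ | unstable for all $N$ and $\sigma>0$ |

*Here $N_c=\mathcal N(s_c/2\sigma)$, where $\Lambda(s_c)=\kappa$. At fixed couplings, $N_c\propto\sigma^{-1/2}$.*

The proof occupies the rest of this section. Put $q=-\rho'$, which is positive for $x>0$. Differentiating Eq. (5) gives

$$
(Kq)'=\tfrac c2\rho-\sigma^2q^2,\qquad -(Kq')'=\big(\tfrac{3c}2-2\sigma^2q'\big)q, \tag{10}
$$

$$
q'=\frac{2c\rho^2}{W}\Big[1-\frac{2(A-\rho)}{\rho W}\Big],\qquad\text{hence}\quad \sigma^2q'<\frac c2. \tag{11}
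$$

**Second variation.** Write $u=\phi+f+\eta+ih_1$ and $v=\phi+f-\eta+ih_2$, with real perturbations. The quadratic part of $H+\lambda\|U\|_2^2$ is

$$
\langle h_1,L_-h_1\rangle+\langle h_2,L_-h_2\rangle+Q_s(f)+Q_a(\eta).
$$

Expanding Eq. (2) and integrating by parts, one finds $L_-=\frac12(-\partial_x^2+\phi''/\phi)$ and

$$
Q_s(f)=Q_0(f)-\int(6c+8\sigma^2\rho'')\rho f^2,\qquad Q_a(\eta)=Q_0(\eta)+(6g-2\gamma_0)\int\rho\eta^2,
$$

$$
Q_0(\eta)=\int W\eta'^2+(2\lambda-2\sigma^2\rho'^2)\eta^2 .
$$

Pass to the density perturbation $\zeta=2\phi\eta$. By Eqs. (5) and (10),

$$
W(\phi'/\phi)^2-(W\phi'/\phi)'=2\lambda-2\sigma^2\rho'^2 .
$$

Hence $Q_0(\eta)=\int W(\eta'+\eta\phi'/\phi)^2=\int K\zeta'^2$, and the antisymmetric form has a constant potential:

$$
Q_a(\eta)=\int K\zeta'^2-c\kappa\int\zeta^2. \tag{12}
$$

The operator $L_-$ is nonnegative, with kernel $\phi$ and a gap above it. The form $Q_s$ has kernel $\phi'$, which has one zero. By Sturm's theorem it has exactly one negative eigenvalue and is nonnegative on odd functions. Since $d\mathcal N/d\lambda>0$, the Vakhitov–Kolokolov criterion [12] makes $Q_s$ coercive on $\{\phi,\phi'\}^\perp$.

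It remains to study (12) under the norm constraint $\int\zeta=0$. Odd and even functions decouple.

**Odd perturbations.** The substitution $\rho(x)=Ar$ shows that the minimum of $\int K\zeta'^2/\int\zeta^2$ over odd $\zeta$ is $c\Lambda(s)$. It is attained, because $\int\zeta^2=4\int\rho\eta^2$ is weakly continuous on $H^1$. Nonnegativity of $Q_s$ on odd functions reads

$$
\int K\zeta'^2\ge\int\big(\tfrac{3c}2-2\sigma^2q'\big)\zeta^2. \tag{13}
$$

With (11), this gives $\Lambda>1/2$. At $s=0$, Eq. (10) shows that $q$ is the minimizer and $\Lambda=3/2$. Continuity in $s$ is clear from (9).

To prove monotonicity, suppose $\Lambda(s)\le3/2$, and let $\zeta>0$ be the minimizer in (9). We first claim that

$$
\int_0^1\frac{r\sqrt{1-r}}{w}\,\zeta\zeta_r\,dr\ge0. \tag{14}
$$

Since $q\propto r\sqrt{1-r}/w$, this integral is a positive multiple of $\int_0^\infty q'\zeta^2dx$. For $s>0$ the latter is nonnegative by (13). For $s=0$ it vanishes, because $\zeta\propto q$.

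By the Euler–Lagrange equation of (9), $w\sqrt{1-r}\,\zeta_r$ is strictly decreasing. So $\zeta_r$ changes sign once, from positive to negative. Take $\tilde s>s$, with weight $\tilde w$, and test that equation with $\zeta\tilde w/w$. Using $(\tilde w/w)_r=(\tilde s^2-s^2)r/(w^3\tilde w)$, we get

$$
\int_0^1\tilde w\Big[\sqrt{1-r}\,\zeta_r^2-\frac{\Lambda(s)\zeta^2}{r\sqrt{1-r}}\Big]dr=-(\tilde s^2-s^2)\int_0^1\frac1{w\tilde w}\,\frac{r\sqrt{1-r}}{w}\,\zeta\zeta_r\,dr .
$$

The factor $1/(w\tilde w)$ is strictly decreasing. Comparing it with its value at the zero of $\zeta_r$, and using (14), shows that the last integral is positive. Thus $\Lambda(\tilde s)<\Lambda(s)$. Applied at $s=0$, this verifies the hypothesis $\Lambda\le3/2$ for all $s$, so $\Lambda$ is strictly decreasing.

As $s\to\infty$, $w/s\to r$ uniformly. For $\zeta=\sqrt{1-r}\,\chi$, with $\chi$ vanishing near $0$, the quotient (9) tends to

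$$
\frac12+\frac{\int_0^1r(1-r)^{3/2}\chi_r^2\,dr}{\int_0^1\sqrt{1-r}\,\chi^2\,dr}.
$$

Let $\chi$ rise linearly in $\ln r$ from $0$ to $1$ on $[\epsilon^2,\epsilon]$. The last numerator is then at most $1/\ln(1/\epsilon)$, so $\Lambda(\infty)=1/2$.

**Even perturbations.** We show that these never become unstable first:

$$
\int K\zeta'^2\ge\frac{3c}2\int\zeta^2\qquad\text{for even }\zeta\text{ with }\int\zeta=0. \tag{15}
$$

By density, take $\zeta$ smooth and compactly supported. Put $y=\int_0^x\zeta-x\zeta$. Then $y=O(x^3)$ at the origin, $y$ vanishes for large $x$, and

$$
\int_0^\infty K\zeta'^2=\int_0^\infty\frac{Ky'^2}{x^2},\qquad\int_0^\infty\zeta^2=\int_0^\infty\frac{y^2}{x^2}.
$$

For $Y=x^2q>0$, Eq. (10) gives

$$
-\Big(\frac{KY'}{x^2}\Big)'-\frac{3c}2\frac Y{x^2}=\frac2{x^2}\Big[\big(Kq-\tfrac c2x\rho\big)+\sigma^2xq\,(q-xq')\Big]. \tag{16}
$$

The expression $Kq-\frac c2x\rho$ vanishes at $0$, and its derivative $q(cx/2-\sigma^2q)$ is nonnegative by (11). Also, both factors in the formula (11) for $q'$ increase with $\rho$. Thus $q'$ decreases in $x$ as long as it is positive, and stays nonpositive afterwards, which gives $q\ge xq'$.

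Hence (16) is nonnegative. Multiply it by $y^2/Y$, integrate by parts, and use $Y'(y^2/Y)'\le y'^2$. This proves (15).

**Completion of the proof.** If $\kappa<\Lambda(s)$, then (12) and (15) give $Q_a\ge\epsilon\int\rho\eta^2$ under the constraint, for some $\epsilon>0$. Since also $Q_a\ge C^{-1}\|\eta\|_{H^1}^2-C\int\rho\eta^2$, the form is coercive. The whole second variation is therefore coercive on perturbations that preserve both norms and are orthogonal to the three symmetry modes. As $H$ is smooth on $H^1$, this implies orbital stability [12].

If $\kappa>\Lambda(s)$, write $Q_a=2\langle\eta,L_a\eta\rangle$. The antisymmetric linearized equations are $\eta_t=L_-h$, $h_t=-L_a\eta$, and $L_-$ is invertible on odd functions. Minimize $\langle\eta,L_a\eta\rangle$ over odd $\eta$ with $\langle\eta,L_-^{-1}\eta\rangle=1$. The infimum is negative. Minimizing sequences are bounded in $H^1$, because $\|\eta\|_2^4\le\langle\eta,L_-\eta\rangle$, and $Q_a$ is weakly lower semicontinuous. So a minimizer exists, and $L_a\eta=-\Omega^2L_-^{-1}\eta$ with $\Omega>0$. The growing mode is $e^{\Omega t}(\eta,\Omega L_-^{-1}\eta)$.

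The table follows because $\kappa\le1/2$ is equivalent to $\gamma_0\le g$, and $\kappa\ge3/2$ to $\gamma_0\ge0$. ∎

Without management, the symmetric soliton is stable throughout $\gamma_0<0$. The instability in the middle row is thus caused by the management. A Gaussian ansatz with a common centre cannot detect it.

The values $g=1.5$, $\gamma_0=-2$ used in [6] lie in the first row. The finite lifetimes reported there for the time-dependent system therefore do not come from an instability of the averaged soliton.

## 5. Arbitrary couplings and norms

We now drop the symmetry. For $N=(N_1,N_2)$ define

$$
m(N)=\inf\big\{H(u,v):\ \|u\|_2^2\le N_1,\ \|v\|_2^2\le N_2\big\},
$$

and call a minimizer a *ground state*. The inequality constraints, used for example in [14], allow surplus atoms to escape.

Let $N_T\approx5.85$ be the best constant in the planar inequality $N_T\|u\|_4^4\le\|u\|_2^2\|\nabla u\|_2^2$, which is attained by the Townes profile [15]. For $N_1,N_2>0$ we consider two cases.

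**(I)** $d=1$ and $g_{11},g_{22}\ge0$. Put $\Gamma=\sqrt{g_{11}g_{22}}$.

**(II)** $d=2$ and $-g_{jj}N_j<N_T$ for $j=1,2$. Put

$$
\Gamma(N)=\inf_{\|u\|_2^2\le N_1,\ \|v\|_2^2\le N_2}\frac{\int|\nabla u|^2+|\nabla v|^2+g_{11}|u|^4+g_{22}|v|^4}{2\int|u|^2|v|^2}>0 .
$$

The restriction in (II) is sharp up to its endpoint. If $-g_{jj}N_j>N_T$, concentrating that component alone gives $m=-\infty$.

**Theorem 3.** *Assume (I) or (II), with any $\sigma>0$.*

*(a) If $\gamma_0\ge-\Gamma$, there is no soliton with norms at most $N_1,N_2$.*

*(b) If $\gamma_0<-\Gamma$, ground states exist and are solitons with two nonzero components. For $d=2$ their norms are exactly $N_1,N_2$. For $d=1$ at least one of these norms is attained. Component $j$ can fall short only if $g_{jj}>0$, and its modulus then decays as $1/(\sqrt{g_{jj}}\,|x|)$.*

*(c) In case (b) the set of ground states is stable. For every $\epsilon>0$ there is $\delta>0$ such that every field with norms at most $N_j+\delta$ and $H\le m(N)+\delta$ lies within $\epsilon$ of this set. The distance is that of $H^1$ for $d=2$, and $\|\partial_x\cdot\|_2+\|\cdot\|_\infty$ for $d=1$.*

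*Proof.* **Step 1: bounds.** For $d=1$, the Gagliardo–Nirenberg inequality gives $|P|\le C\sqrt T$. For $d=2$, put $\rho_1=|u|^2$ and $\rho_2=|v|^2$. The Cauchy–Schwarz inequality gives

$$
\|\nabla(\rho_1\rho_2)\|_1\le\int\rho_1|\nabla\rho_2|+\rho_2|\nabla\rho_1|\le\sigma^{-1}\sqrt{2(N_1+N_2)T_\sigma}.
$$

By Hölder's inequality and the Sobolev inequality $\|f\|_2\le C\|\nabla f\|_1$,

$$
\int\rho_1\rho_2\le\Big(\int ab\Big)^{2/3}\|\rho_1\rho_2\|_2^{2/3}\le C\big[N_1N_2(N_1+N_2)\,T_\sigma/\sigma^2\big]^{1/3}. \tag{17}
$$

Under (II), the intra-species terms cancel at most a fixed fraction, less than one, of $T$. In both cases, then, $m$ is finite and a bound on $H$ bounds $T$ and $T_\sigma$.

Under the dilation $t^{d/2}U(tx)$ the energy becomes $t^2T+t^{2d+2}T_\sigma+t^dP$. If $\gamma_0<-\Gamma$, there is an admissible test function with $P<0$ (for $d=1$) or $T+P<0$ (for $d=2$). Taking $t$ small gives $m<0$.

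If $\gamma_0\ge-\Gamma$, then $P\ge0$ for $d=1$, which contradicts (4). For $d=2$ we have $T+P\ge0$, so (4) forces $T_\sigma=T+P=0$. Then $\rho_1\rho_2\equiv0$, and (II) gives $U=0$. This proves (a). From now on $\gamma_0<-\Gamma$, so $\gamma_0<0$.

**Step 2: splitting.** Let $U_n$ have norms at most $N_j+o(1)$, with $\limsup H(U_n)\le m(N)<0$. Since $H(U_n)\ge\gamma_0\|u_nv_n\|_2^2$, the norms $\|u_nv_n\|_2$ stay away from zero. Summing over unit cubes $Q$ gives

$$
\|u_nv_n\|_2^2\le C\|U_n\|_{H^1}^2\sup_Q\|u_nv_n\|_{L^2(Q)}.
$$

After translations, a subsequence therefore converges weakly in $H^1$ to some $U$ with $uv\not\equiv0$. Let $M=(M_1,M_2)$ be its norms.

Let $\chi$ vanish on the ball $B_R$ and equal $1$ outside $B_{2R}$, with $|\nabla\chi|\le2/R$. We use three facts.

- On $B_R$, the gradient terms are weakly lower semicontinuous and the quartic terms converge.
- The gradient terms of $\chi U_n$ exceed those of $U_n$ outside $B_R$ by at most $O(1/R)$, since $U_n$ is bounded in $L^2\cap L^6$. The quartic terms on $B_{2R}\setminus B_R$ vanish as $n\to\infty$ and then $R\to\infty$.
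- In the same limit, the norms of $\chi U_n$ are at most $N_j-M_j+o(1)$. Multiplying its components by constants at most $1$ removes the excess, does not increase the gradient terms, and changes $P$ by $o(1)$.

Hence $m(N)\ge H(U)+m(N-M)$. On the other hand, $m$ is subadditive, as one sees by placing truncated fields far apart. Therefore

$$
H(U)=m(M),\qquad m(N)=H(U)+m(N-M). \tag{18}
$$

**Step 3: properties of minimizers.** Let $U$ be a minimizer with two nonzero components. By (2), so is $(a,b)$.

For $d=1$ it is smooth, as a critical point of a regular one-dimensional Lagrangian. Its first integral is

$$
\tfrac12W(a'^2+b'^2)=V+\lambda_1a^2+\lambda_2b^2. \tag{19}
$$

For $d=2$, comparison with $(\min(a,k),b)$ gives

$$
\int_{a>k}|\nabla a|^2\le C\int_{a>k}(a^4+a^2b^2)\le C|\{a>k\}|^{1/2}.
$$

Sobolev's inequality then gives $\int(a-k)_+\le C|\{a>k\}|^{5/4}$. The derivative of the left side in $k$ is $-|\{a>k\}|$, so the left side vanishes at a finite $k$. Thus $a$, and likewise $b$, is bounded.

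Next replace $(a,b)$ in a disc $B_r$, $r\le1$, by its harmonic extension, and restore the constraints by factors $1-O(r^2)$. For $\Phi(r)=\int_{B_r}(|\nabla a|^2+|\nabla b|^2)$ this gives $\Phi\le Cr\Phi'+Cr^2$. So $\Phi\le Cr^\alpha$ for some $\alpha>0$, uniformly in the centre, and Morrey's lemma gives uniform Hölder continuity. Hölder continuous weak solutions of systems such as (3), with quadratic growth in the gradient, are smooth with uniform local bounds [16].

In both dimensions, therefore, Eq. (3) holds classically, and $a$, $b$ and their gradients tend to zero at infinity. The strong maximum principle gives $a,b>0$, so $U$ has constant phases. The constraints are inequalities, so $\lambda_j\ge0$, and $\lambda_j=0$ if the $j$th constraint is not attained.

*For $d=2$ both multipliers are positive.* This is a Liouville-type argument in the spirit of [17]. Suppose $\lambda_2=0$. We have

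$$
-\nabla W\cdot\nabla b\le8\sigma^2ab^2|\nabla a||\nabla b|\le o(1)\,b\,(a^2+b^2).
$$

Since $\gamma_0<0$, the equation for $b$ gives $\Delta b\le Cb^3$ for large $|x|$. Equivalently, $\Delta\ln b+|\nabla\ln b|^2\le Cb^2$. Testing with the square of an annular cutoff $\chi$ yields

$$
\int\chi^2|\nabla\ln b|^2\le2C\int b^2+4\int|\nabla\chi|^2.
$$

In the plane, the right side stays bounded as the outer radius grows. The circular mean of $\ln b$ is therefore $O(\sqrt{\ln r})$. By Jensen's inequality, the mean of $b^2$ is at least $e^{-C\sqrt{\ln r}}$, contradicting $b\in L^2$.

*For $d=1$ the tails satisfy*

$$
a^2b^2=o\big(\min(a'^2,b'^2)\big)\qquad(|x|\to\infty). \tag{20}
$$

Indeed, $z=Wa'/a$ obeys $z'=F_1-z^2/W$, with $F_1\to2\lambda_1$ and $W\to1$. The only behaviour compatible with a positive decaying $a$ is $a'/a\to\mp\sqrt{2\lambda_1}$ at $\pm\infty$. The same holds for $b$, which proves (20) when both multipliers are positive.

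By (4), they cannot both vanish. If $\lambda_1=0$, then $b$ decays exponentially and $a$ more slowly than any exponential. Eq. (19) gives $Wa'^2=g_{11}a^4+O(b^2)$. This forces $g_{11}>0$ and $a'^2\sim g_{11}a^4$, which gives both (20) and the algebraic tail in (b).

**Step 4: two minimizers bind.** Let $(a,b)$ and $(\tilde a,\tilde b)$ be as in Step 3, with norms $M$ and $\tilde M$. We claim that

$$
m(M+\tilde M)<H(a,b)+H(\tilde a,\tilde b). \tag{21}
$$

Separate them by a distance $L\to\infty$. Let $U^+$ and $U^-$ be their componentwise maximum and minimum, and put

$$
G=e(a,b)+e(\tilde a,\tilde b)-e(U^+).
$$

On any fixed ball around either centre, the nearer pair is larger in both components once $L$ is large. At almost every point there are thus two possibilities.

- One pair is larger in both components. Then $G$ is the energy density of the other pair, far out in its tail.
- The order is mixed, say $a\ge\tilde a$ and $b\le\tilde b$. Then the point lies in the tails of both pairs. The coupling terms of $e(a,\tilde b)$ add up to $a^2\tilde b^2[\gamma_0+2\sigma^2(|\nabla a|^2+|\nabla\tilde b|^2)]\le0$, so

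$$
G\ge\tfrac12\big(|\nabla\tilde a|^2+|\nabla b|^2+g_{11}\tilde a^4+g_{22}b^4\big)-|\gamma_0|\big(a^2b^2+\tilde a^2\tilde b^2\big).
$$

For $d=1$, Eq. (20) gives $G>0$ in both situations. The norms of $U^+$ are below $M+\tilde M$, so (21) follows.

For $d=2$, both situations give $G\ge-o(1)|U^-|^2$. Let $\delta_j>0$ be the norms of $U^-$, which tend to zero. Then

$$
H(U^+)\le H(a,b)+H(\tilde a,\tilde b)+o(\delta_1+\delta_2),
$$

and $U^+$ has norms $M_j+\tilde M_j-\delta_j$. Multiply its components by factors $1+\theta_j$ that restore the missing norms.

The energy is a polynomial in the $\theta_j$. As $L\to\infty$, its coefficients converge to the sums of those of the two pairs. By (3), the linear coefficients tend to $-2(\lambda_jM_j+\tilde\lambda_j\tilde M_j)<0$. Since $\theta_j\sim\delta_j/[2(M_j+\tilde M_j)]$, the energy falls by at least a fixed multiple of $\delta_1+\delta_2$. This proves (21).

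**Step 5: compactness.** Suppose $m(N-M)<0$ in (18). Step 2, applied to $N-M$, gives a second minimizer $\tilde U$, and

$$
m(N)=H(U)+H(\tilde U)+m(N-M-\tilde M)>m(M+\tilde M)+m(N-M-\tilde M)\ge m(N).
$$

This is impossible. So $m(N-M)=0$, and $U$ is a ground state. The rest of (b) follows from Step 3.

For $d=2$, both norms are attained, so $U_n\to U$ in $L^2$ and $L^4$, and $P$ converges. For $d=1$, one component converges in $L^2$. Then $\int|u_nv_n|^2$ converges, and the other quartic terms are weakly lower semicontinuous. In both cases $\limsup H(U_n)\le H(U)$ now forces $T(U_n)\to T(U)$. Thus the gradients converge strongly, and for $d=1$ the convergence is also uniform. This holds along a subsequence of every sequence in Step 2, which proves (c). ∎

In one dimension, Theorem 3 covers the asymmetric couplings $g_{11}=1.4$, $g_{22}=1.1$, $\gamma_0=-2$ simulated in [6], for all norms and management strengths.

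In two dimensions, $\Gamma$ is independent of $\sigma$ and nonincreasing in each norm. For equal couplings $g$ and equal norms $N_0$, the inequality defining $N_T$ gives $\Gamma\ge g+N_T/N_0$. Two identical Townes profiles give equality.

Consider the example $g_{11}=g_{22}=1$, $\gamma_0=-2\pi$, $N_1=1.4$ of [7], where the Gaussian analysis ends the soliton family at $N_2\approx20.9$. For every $N_2\ge1.4$,

$$
\Gamma(1.4,N_2)\le1+N_T/1.4<2\pi .
$$

Stable ground states with exactly these norms therefore exist for all $N_2\ge1.4$. The upper edge is an artifact of the ansatz.

## 6. Conclusions

Three results have been proved for the averaged vector Gross–Pitaevskii system:

1. For repulsive intra-species interactions, the one-dimensional symmetric soliton is the unique ground state at each total norm.
2. This soliton is stable at all norms precisely when $\gamma_0\le g$. For $g<\gamma_0<0$, the management causes a splitting instability above a unique critical norm.
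3. Under conditions (I) or (II), stable vector ground states exist precisely when $\gamma_0<-\Gamma$.

These results concern the averaged system and give no lifetime estimate for the time-dependent one. Global existence of solutions, the two-dimensional Cauchy problem, uniqueness of asymmetric ground states and the marginal case $N=N_c$ are not settled here.
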